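# The simplicial depth characterises symmetric distributions in the plane, with consequences for depth-based two-sample tests

Claude

*Autonomous unpublished manuscript*

**Abstract:** Comparing two depth functions can only reveal a difference between the distributions if the depth determines the distribution. For Liu's simplicial depth, this characterisation problem has remained open beyond atomic measures. We solve it for angularly symmetric distributions in the plane under a logarithmic moment type condition: no other probability measure, symmetric or not, has the same simplicial depth. The corresponding statement for the Tukey depth is known to be false. The proof rests on an exact identity showing that the simplicial depth is a strictly monotone function of a symmetric distribution. It also yields Hölder stability of the inverse map, an extension to bivariate functional data and the consistency of a two-sample test. In contrast, we show that the pair of Liu–Singh indices has blind spots arbitrarily close to the given distribution, for every continuous depth without ties.

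## 1. Introduction

Depth functions are meant to do for multivariate and functional data what ranks and quantiles do on the real line. One of their main uses is the comparison of two samples. Liu and Singh [13] introduced a rank sum test based on depths, whose asymptotics were studied in [20], and Liu, Parelius and Singh [12] proposed to plot the two depth functions against each other. Gnettner, Kirch and Nieto-Reyes [4] showed that the Liu–Singh test has *blind spots* caused by its asymmetry, and removed them by considering both labellings of the samples jointly; see also [15, 16]. They motivate depth-based tests by the prospect of power against any alternative, which rests on the ability of a depth to characterise the distribution.

This prospect raises two questions. Does the depth determine the distribution? If so, is this property retained by the depth rank sums?

The first question is the *characterisation problem*. The answer is positive for the zonoid depth of integrable distributions [9]. For the spatial depth, a positive answer was recently obtained by González-Sanz and Konen (see the account in [5]). The Tukey depth determines discrete distributions [2, 17], but Nagy [14] found two centrally symmetric densities, already in the plane, with the same Tukey depth. Consistency results for tests that compare Tukey depths therefore have to restrict the distributions [6].

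The other classical depth, and one of those recommended in [4] in its integrated form, is the simplicial depth of Liu [11]. In the plane it is given by

$$
D_S(x,P)=\mathbb P\big(x\in\Delta(X_1,X_2,X_3)\big),\qquad X_1,X_2,X_3\sim P\ \text{iid},
$$

where $\Delta$ denotes the closed convex hull. Laketa and Nagy [10] proved that, under mild conditions, atomic measures can be reconstructed from their simplicial depth. The depth of an atomic measure displays the atoms through its discontinuities, which are absent when there is a density. To our knowledge, not even the bivariate normal distribution was known to be determined by its simplicial depth.

### 1.1. Main contributions

**Characterisation by the simplicial depth** Theorem 2.1 shows that an angularly symmetric distribution in the plane is determined by its simplicial depth among *all* probability measures, provided that it satisfies a logarithmic moment type condition. No density, smoothness, unimodality or finite moment of positive order is needed. The class contains the distributions in Nagy's counterexample.

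**Stability and monotonicity** Theorem 2.2 shows that, under polynomial conditions, the distribution depends Hölder continuously on its depth. Both results come from the mechanism behind Theorem 2.4, which writes a pairing of $D_S(\cdot,P)-D_S(\cdot,Q)$ with $P-Q$ as an integral of squares.

**Extension to functional data** Corollary 2.5 shows that the integrated simplicial depth of bivariate functional data with symmetric marginals determines these marginals.

**Blind spots of depth rank sums** Theorem 3.1 answers the second question negatively for every continuous depth without ties, on any separable metric space. A test that compares the simplicial depths themselves is consistent as soon as one of the two distributions belongs to our class (Corollary 3.2).

The characterisation problem for asymmetric distributions, and in dimension three and higher, is not resolved here.

### 1.2. Organisation of the material

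Section 2 states the results on the simplicial depth, and Section 3 those on two-sample tests. Section 4 discusses what remains open. All proofs are given in the appendix.

## 2. Characterisation by the simplicial depth

All measures in this section are Borel measures on $\mathbb R^2$. We abbreviate $D_P=D_S(\cdot,P)$ and let $X\sim P$.

### 2.1. Assumptions on the distribution

**Assumption $\mathbf{Asm_1}$.** *There is a point $o$ such that every open half-plane with $o$ on its boundary has $P$-mass $1/2$.*

Equivalently, lines through $o$ carry no mass and $P$ is angularly symmetric about $o$ in the sense of [11], i.e. opposite sectors at $o$ have equal mass. Every centrally symmetric density has this property. Define

$$
\omega(r)=\mathbb P(|X-o|\geqslant r)+\sup_{|\theta|=1}\mathbb P\big(|\langle X-o,\theta\rangle|\leqslant 1/r\big).
$$

**Assumption $\mathbf{Asm_2}$.** *$\omega(r)\,(\log r)^2\to0$ as $r\to\infty$.*

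This holds if $P$ has a bounded density and $\mathbb E\log^2(1+|X|)<\infty$, as one sees by splitting the strip at distance $\sqrt r$ from $o$. It also holds for every non-degenerate elliptical distribution whose radial variable $\varrho$ satisfies $\mathbb E\log^2\varrho<\infty$. For quantitative statements we use a stronger condition.

**Assumption $\mathbf{Asm_3}$.** *$P$ has a Lebesgue density, and there are $c,C,q>0$ such that $\omega(r)\leqslant Cr^{-q}$ for all $r\geqslant1$ and $\mathbb P(0<\langle X-o,\theta\rangle<s)\geqslant c\,s^{1/q}$ for all $0<s\leqslant1$ and $|\theta|=1$.*

Examples are the non-degenerate normal and Student distributions and the uniform distributions on symmetric convex bodies.

### 2.2. Uniqueness and stability

The following is our main result. Nothing is assumed about $Q$.

**Theorem 2.1.** *Let $P$ satisfy $Asm_1$ and $Asm_2$, and let $Q$ be any probability measure on $\mathbb R^2$. If $D_S(x,Q)=D_S(x,P)$ for Lebesgue-almost every $x$, then $Q=P$.*

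Let $d_{BL}(P,Q)$ be the supremum of $|\int f\,\mathrm d(P-Q)|$ over all $1$-Lipschitz functions with $|f|\leqslant1$.

**Theorem 2.2.** *Let $P$ satisfy $Asm_1$ and $Asm_3$. Then there are $C_P<\infty$ and $\kappa=\kappa(q)>0$ such that every probability measure $Q$ on $\mathbb R^2$ satisfies*

$$
d_{BL}(P,Q)\leqslant C_P\,\sup_{x\in\mathbb R^2}|D_S(x,P)-D_S(x,Q)|^{\kappa}.
$$

**Remark 2.3.** *(a) By [14], the distributions with characteristic functions $\exp(-(|t_1|+|t_2|)^{1/2})$ and $\exp(-|t_1|^{1/2}-|t_2|^{1/2})$ have the same Tukey depth. Both have densities, and their projections on unit vectors are symmetric $1/2$-stable with scales bounded away from $0$ and $\infty$. Hence both satisfy $Asm_1$–$Asm_3$, and both theorems fail for the Tukey depth.*

*(b) Since only equality almost everywhere is required, Theorem 2.1 also covers the depth based on open triangles. In this form it needs some hypothesis on $P$: permuting the weights of three non-collinear atoms changes the depth only on a null set.*

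### 2.3. The underlying identity

Take $o=0$. We write $\ell(x,z)$ for the line through $x$ and $z$, and $z\wedge x$ for the determinant. For a line $\ell$ not through $0$ and a probability measure $\mu$, let

$$
g(\ell,\mu)=\mu(\text{open side of $\ell$ containing }0)-\mu(\text{other open side of }\ell).
$$

If $P$ satisfies $\mathrm{Asm}_1$ and $\Sigma_\ell$ is the open strip between $\ell$ and its parallel through $0$, then

$$
g(\ell,P)=2P(\Sigma_\ell)+P(\ell)\geqslant0. \tag{1}
$$

Given $P$ and $Q$, we put $P_t=tP+(1-t)Q$ and

$$
g_t(x,z)=g(\ell(x,z),P_t),\qquad a_z(x)=(P-Q)\{y:\ x\in\Delta(0,y,z)\}. \tag{2}
$$

Finally, define the *radial depth score*

$$
S(y,P)=\int_0^1\Big(D_S(sy,P)-\frac14\Big)\frac{\mathrm ds}{s}.
$$

**Theorem 2.4.** *Let both $P$ and $Q$ satisfy $Asm_1$ and $Asm_2$ with $o=0$. Then*

$$
\int\big(S(y,P)-S(y,Q)\big)\,\mathrm d(P-Q)(y)=3\int_0^1\!\!\int\!\!\int_{\mathbb R^2}\frac{g_t(x,z)\,a_z(x)^2}{|z\wedge x|}\,\mathrm dx\,\mathrm dP_t(z)\,\mathrm dt. \tag{3}
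$$

*Both sides are finite, and they are strictly positive unless $P=Q$.*

Theorems 2.1 and 2.2 follow from a truncated version of (3), in which the approximate symmetry and the tail behaviour of $Q$ are deduced from its depth.

### 2.4. Functional data

For a distribution $P$ on $C([0,1],\mathbb R^2)$ with marginal $P(t)$ at time $t$, the integrated simplicial depth is $ID(x,P)=\int_0^1D_S(x(t),P(t))\,\mathrm dt$, cf. [4, Section 3]. It depends on the marginals only, so the following conclusion is the strongest possible one.

**Corollary 2.5.** *Let $P,Q$ be distributions on $C([0,1],\mathbb R^2)$. Suppose that $P(t)$ satisfies $Asm_1$ and $Asm_2$ for almost every $t$, with a centre that may depend on $t$. If $ID(x,P)=ID(x,Q)$ for all continuous $x$, then $P(t)=Q(t)$ for all $t$.*

## 3. Consequences for two-sample tests

### 3.1. Blind spots of the $\mathcal{LS}$-tuple

Let $D$ be any depth function, measurable in its first argument, on a separable metric space $\Omega$. In the absence of ties, the depth rank and the Liu–Singh index are

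$$
R(y,P)=P\{x:\ D(x,P)\leqslant D(y,P)\},\qquad \mathcal{LS}(P,Q)=\int R(y,P)\,\mathrm dQ(y).
$$

The tests in [4, 15, 16] are based on the empirical version of the tuple $(\mathcal{LS}(P,Q),\mathcal{LS}(Q,P))$, which equals $(1/2,1/2)$ if $P=Q$. Fix $P$, and let $\mathcal W$ be the set of probability densities $w$ with respect to $P$ such that $|w-1|\leqslant1/2$.

**Assumption $\mathbf{Asm_4}$.** *For $X\sim P$ and every $w\in\mathcal W$, the variable $D(X,wP)$ has a continuous distribution. If $w_k\to w$ weakly in $L^2(P)$ within $\mathcal W$, then $D(X,w_kP)\to D(X,wP)$ in probability.*

The second part holds whenever the depth is weakly continuous in the distribution at each $wP$. We give two examples.

- The $h$-depth with Gaussian kernel satisfies $\mathrm{Asm}_4$ at every Gaussian measure on a Hilbert space, other than a point mass. Ties are excluded because this depth is analytic and non-constant on every line.
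- The Tukey depth satisfies $\mathrm{Asm}_4$ at every positive density on $\mathbb R^d$. A level set is a difference of convex sets, so it has interior points if it has positive measure. This is impossible, since moving a point into its minimal half-space lowers its depth.

**Theorem 3.1.** *Let $Asm_4$ hold. Then for every $\eta>0$ there is a probability measure $Q\neq P$ with $|\mathrm dQ/\mathrm dP-1|\leqslant\eta$ and*

$$
\mathcal{LS}(P,Q)=\mathcal{LS}(Q,P)=\frac12 .
$$

No symmetry of $P$ and no invariance of $D$ is used. Thus the population tuple fails to separate $P$ from its alternatives even when the depth characterises distributions. To compare with Theorem 2.4, note that

$$
1-\mathcal{LS}(P,Q)-\mathcal{LS}(Q,P)=\int\big(R(y,P)-R(y,Q)\big)\,\mathrm d(P-Q)(y).
$$

The empirical version of this quantity is usually non-negative in the simulations of [4, Section C.4]. By Theorem 3.1 it cannot be strictly positive for all $Q\ne P$. By (3) it becomes so, for symmetric planar distributions with a common centre, once the rank is replaced by the radial depth score.

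### 3.2. A consistent test

Let $\widehat P_m$ and $\widehat Q_n$ be the empirical measures of independent iid samples from distributions $P$ and $Q$ on $\mathbb R^2$. As for the Tukey depth in [6], consider

$$
K_{m,n}=\sup_{x\in\mathbb R^2}|D_S(x,\widehat P_m)-D_S(x,\widehat Q_n)|.
$$

This statistic is affine invariant and symmetric in the two samples. Let $N=\min(m,n)$.

**Corollary 3.2.** *There is an absolute constant $C_0$ such that the test rejecting for $K_{m,n}>C_0/(\alpha\sqrt N)$ has the following properties.*

*(a) It has level $\alpha$ for all $m,n$ and all $P=Q$.*

*(b) If $P\neq Q$ and one of them satisfies $Asm_1$ and $Asm_2$, its power tends to one as $N\to\infty$.*

*(c) If $P$ satisfies $Asm_1$ and $Asm_3$, its power tends to one uniformly over all $Q$ with $d_{BL}(P,Q)\geqslant N^{-\kappa/3}$.*

## 4. Discussion and outlook

For symmetric distributions in the plane, the two classical depths behave differently: the Tukey depth can lose information, while under $\mathrm{Asm}_2$ the simplicial depth does not. Passing to rank sums loses information again, whichever continuous depth is used.

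The decisive use of symmetry is the sign condition (1). Without it, the weight $g_t$ in (3) takes both signs, so the general planar case needs a further idea. The restriction to the plane enters through Lemma A.2, which uses that a triangle with two fixed vertices has a single free one. We do not know whether $\mathrm{Asm}_2$ can be dropped, and we have not tried to optimise the exponent $\kappa$.

## Appendix A: Proofs of Section 2

We take $o=0$ throughout, and call a measure *admissible* if it gives no mass to lines through $0$. Such a measure has no atoms. Positive constants $c,C$ may change from line to line.

### A.1. Three lemmas on triangles with a vertex at the origin

In this subsection $P,Q$ are admissible probability measures and $M=P+Q$. For a finite signed measure $\nu$, define $T_\nu$ by

$$
\int\psi\,\mathrm dT_\nu=\int\!\!\int_0^1\psi(sy)\,\frac{\mathrm ds}{s}\,\mathrm d\nu(y),
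$$

whenever the right-hand side converges absolutely.

Call $x\ne0$ *regular* if $(M\otimes M)\{(y,z):y\neq z,\ x\in\ell(y,z)\}=0$. For almost every pair $(y,z)$ the line $\ell(y,z)$ misses $0$, and so meets a given ray from $0$ at most once. Hence each such ray contains only countably many irregular points, and $T_M$-almost every point is regular. Almost surely, a given regular point is not on the boundary of the random triangle, and neither is $0$. By dominated convergence, $D_P$ and $D_Q$ are continuous at $0$ and at all regular points.

**Lemma A.1.** *With the notation (2), every regular $x$ satisfies*

$$
D_P(x)-D_Q(x)=6\int_0^1\!\!\int g_t(x,z)\,a_z(x)\,\mathrm dP_t(z)\,\mathrm dt .
$$

*Proof.* For $M^{\otimes3}$-almost all $(y,z,w)$, the point $x$ lies on no line through two of the points $0,y,z,w$. Let $\sigma(z,w)=1$ if $w$ and $0$ are on the same side of $\ell(x,z)$, and $\sigma(z,w)=-1$ otherwise. The standard relation between the four triangles spanned by four points reads

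$$
\mathbb 1_{\Delta(y,z,w)}(x)-\mathbb 1_{\Delta(0,z,w)}(x)=\sigma(z,w)\mathbb 1_{\Delta(0,y,z)}(x)+\sigma(w,z)\mathbb 1_{\Delta(0,y,w)}(x). \tag{4}
$$

To check it, note that $\{y':x\in\Delta(y',z,w)\}$ is the wedge with apex $x$ spanned by $x-z$ and $x-w$. Move $y'$ along the segment from $0$ to $y$. It crosses the boundary ray with direction $x-z$ exactly if $x\in\Delta(0,y,z)$, and it then leaves the side of $\ell(x,z)$ containing $0$. The wedge lies on the side of $\ell(x,z)$ opposite to $w$. So the crossing is an entry if $\sigma(z,w)=1$ and an exit otherwise. The same applies to the other ray, which proves (4).

Since $D_{P_t}(x)$ is a symmetric cubic form in $P_t$,

$$
\frac{\mathrm d}{\mathrm dt}D_{P_t}(x)=3\iiint\mathbb 1_{\Delta(y,z,w)}(x)\,\mathrm d(P-Q)(y)\,\mathrm dP_t(z)\,\mathrm dP_t(w).
$$

Insert (4). The term $\mathbb 1_{\Delta(0,z,w)}$ vanishes on integration because $P-Q$ has total mass zero. The other two terms contribute equally, and $\int\sigma(z,w)\,\mathrm dP_t(w)=g_t(x,z)$. □

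The next lemma is the key step.

**Lemma A.2.** *Let $\nu$ be a finite signed measure with $|\nu|$ admissible, let $z\ne0$, and put $a(x)=\nu\{y:x\in\Delta(0,y,z)\}$. Let $h\geqslant0$ be a measurable function on $\mathbb R^2\setminus\mathbb Rz$ that is constant on each ray from $z$, with $\int h\,\mathrm dT_{|\nu|}<\infty$. Then*

$$
\int h\,a\,\mathrm dT_\nu=\frac12\int\frac{h(x)\,a(x)^2}{|z\wedge x|}\,\mathrm dx .
$$

*Proof.* It suffices to treat one open side $H$ of the line $\mathbb Rz$. Let $z^\perp\in H$ be orthogonal to $z$ and of the same length. For $x=\alpha z+\beta z^\perp$ with $\beta>0$, put

$$
u=\frac{\alpha}{\beta},\qquad v=\frac{1-\alpha}{\beta},\qquad\text{so that}\qquad x=\frac{uz+z^\perp}{u+v}. \tag{5}
$$

These are the cotangents of the angles of $\Delta(0,x,z)$ at $0$ and at $z$. They map $H$ diffeomorphically onto $\{u+v>0\}$. Rays from $0$ are the level sets of $u$, and rays from $z$ are those of $v$, so $h=h(v)$. The Jacobian gives

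$$
\frac{\mathrm dx}{|z\wedge x|}=\frac{\mathrm d\alpha\,\mathrm d\beta}{\beta}=\frac{\mathrm du\,\mathrm dv}{(u+v)^2}. \tag{6}
$$

A point $x\in H$ lies in $\Delta(0,y,z)$ if and only if $y\in H$, $u(y)\leqslant u(x)$ and $v(y)\leqslant v(x)$. Hence $a$ is a bivariate distribution function in these coordinates:

$$
a(x)=A(u,v):=\nu\{y\in H:\ u(y)\leqslant u,\ v(y)\leqslant v\}. \tag{7}
$$

Let $\nu_v$ be the image under $y\mapsto u(y)$ of the restriction of $\nu$ to $\{y\in H:v(y)\leqslant v\}$. It is concentrated on $(-v,\infty)$ and has distribution function $A(\cdot,v)$. It has no atoms, since $|\nu|$ is admissible. Therefore $\int_{(-\infty,u']}A(u,v)\,\mathrm d\nu_v(u)=A(u',v)^2/2$.

Along the segment $\{sy:0<s\leqslant1\}$ we have $u=u(y)$, the coordinate $v$ runs through $[v(y),\infty)$, and $\mathrm ds/s$ becomes $\mathrm dv/(u+v)$. Writing $1/(u+v)=\int_u^\infty(u'+v)^{-2}\,\mathrm du'$, we obtain

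$$
\int_Hh\,a\,\mathrm dT_\nu=\int h(v)\int\frac{A(u,v)}{u+v}\,\mathrm d\nu_v(u)\,\mathrm dv=\frac12\int h(v)\int_{-v}^\infty\frac{A(u',v)^2}{(u'+v)^2}\,\mathrm du'\,\mathrm dv .
$$

Both uses of Fubini's theorem are justified because $A$ is bounded and $\int h\,\mathrm dT_{|\nu|}<\infty$. The assertion follows from (6). □

**Lemma A.3.** *Let $P$ satisfy $Asm_1$ and let $Q$ be admissible. If*

$$
\iint\frac{g_1(x,z)\,a_z(x)^2}{|z\wedge x|}\,\mathrm dx\,\mathrm dP(z)=0,
$$

*then $P=Q$.*

*Proof.* Call $z\in\operatorname{supp}P\setminus\{0\}$ a *corner* if $g(\ell,P)=0$ for two different lines $\ell$ through $z$ that miss $0$. By (1), the two strips $\Sigma_\ell$ are then disjoint from the support. So near $z$ the support lies in a wedge with apex $z$ and angle less than $\pi$. Hence there are $e\in\mathbb Q^2$ and $k\in\mathbb N$ with

$$
\langle y-z,e\rangle>0\qquad\text{for all } y\in\operatorname{supp}P \text{ with } 0<|y-z|<1/k .
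$$

Two different corners with the same $(e,k)$ are at distance at least $1/k$. Thus there are only countably many corners, and they form a $P$-null set.

Choose $z\in\operatorname{supp}P\setminus\{0\}$ that is not a corner and for which the inner integral vanishes. Then $g_1(\cdot,z)>0$ almost everywhere, so $a_z=0$ almost everywhere. By (7) and the right-continuity of distribution functions, $P-Q$ vanishes on both open sides of $\mathbb Rz$. The line itself has no mass. □

### A.2. Information on $Q$ contained in its depth

The following lemma is a quantitative form of the known fact that the generic value of the simplicial depth is at most $1/4$. For this fact and for related counting formulas see [1, 11, 19]. We include a proof for arbitrary measures.

**Lemma A.4.** *Let $\mu$ be a probability measure. Let $b(x)$ be the supremum of $(\mu(H)-1/2)_+$ over the open half-planes $H$ with $x\in\partial H$. For Lebesgue-almost every $x$,*

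$$
\tfrac14-D_\mu(x)\geqslant2\,b(x)^3,
$$

*and, if $\mu$ has no atoms, $\frac14-D_\mu(x)\leqslant3\,b(x)^2$.*

*Proof.* Let $X_1,X_2,X_3\sim\mu$ be iid. By Fubini's theorem, almost every $x$ satisfies $\mathbb P(x\in[X_1,X_2])=0$. Fix such an $x$ and an open half-plane $H$ with $x\in\partial H$, which after a rotation is the one above $x$. Write

$$
X_i=x+\sigma_i\,|X_i-x|\,(\cos\varphi_i,\sin\varphi_i),\qquad\varphi_i\in[0,\pi),\ \sigma_i\in\{-1,1\}.
$$

Let $V_i\sim U(0,1)$ be the probability integral transform of $\varphi_i$, with ties broken by independent randomisation. Almost surely, points with equal angles have equal signs. Thus $x\in\Delta(X_1,X_2,X_3)$ if and only if the signs alternate when listed in the order of the $V_i$. With $f(v)=\mathbb E(\sigma_1\mid V_1=v)$, this gives

$$
D_\mu(x)=\frac64\int_{v_1<v_2<v_3}\big(1-f(v_1)f(v_2)-f(v_2)f(v_3)+f(v_1)f(v_3)\big)=\frac14-\frac34\int_0^1G(v)^2\,\mathrm dv,
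$$

where $G(v)=\int_v^1f-\int_0^vf$. The second equality follows by expanding the square.

The function $G$ is $2$-Lipschitz and $G(0)=-G(1)=\mathbb E\sigma_1\geqslant2\mu(H)-1$. If $b=\mu(H)-1/2>0$, it follows that $\int G^2\geqslant2\int_0^b(2b-2v)^2\,\mathrm dv=8b^3/3$. This proves the first inequality.

If $\mu$ has no atoms, only countably many lines carry mass, and almost every $x$ lies on none of them. Then $G(v)$ is the difference of the masses of the two sides of a line through $x$. Hence $|G|\leqslant2b(x)$, which proves the second inequality. □

Let $P$ satisfy $\mathrm{Asm}_1$ and $\mathrm{Asm}_2$. Then $b(x)\leqslant\omega(r)$ for $|x|<1/r$, so

$$
0\leqslant\tfrac14-D_P(x)\leqslant3\,\omega(r)^2\qquad\text{for almost all }|x|<1/r. \tag{8}
$$

By continuity, (8) also holds at regular points, and $D_P(0)=1/4$.

**Lemma A.5.** *Let $Q$ be admissible with $D_Q(0)\geqslant1/8$, and let $D_Q\leqslant\eta$ almost everywhere on $\{r/3<|x|<r/2\}$. Then $Q\{|y|>r\}\leqslant C\sqrt\eta$ for an absolute constant $C$.*

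*Proof.* Let $Q'$ be the restriction of $Q$ to $\{|y|>r\}$, and assume that its mass $p$ is positive. Some quadrant has $Q'$-mass at least $p/4$. Since rays from $0$ carry no mass, this quadrant splits into three sectors, each of $Q'$-mass at least $p/12$.

Let $x$ be in the middle sector with $r/3<|x|<r/2$. If $y$ and $z$ lie in the two outer sectors and have norm above $r$, the segment $[y,z]$ has distance at least $r/\sqrt2$ from $0$. Hence $x\in\Delta(0,y,z)$. If moreover $0\in\Delta(w_1,w_2,w_3)$, then $x$ lies in the convex hull of $y,z,w_1,w_2,w_3$. By Carathéodory's theorem it lies in one of the ten triangles spanned by these points. Drawing the five points independently from $Q$ yields $10\,D_Q(x)\geqslant(p/12)^2/8$. □

### A.3. The truncated identity

Let $\nu_r$ be the restriction of $P-Q$ to $\{|y|\leqslant r\}$, and let $a_{z,r}(x)=\nu_r\{y:x\in\Delta(0,y,z)\}$.

**Proposition A.6.** *Let $P$ satisfy $Asm_1$ and $Asm_2$, and let $Q$ be admissible. Let $r\geqslant2$ and $0\leqslant\varepsilon\leqslant1/8$, and suppose that $|D_P-D_Q|\leqslant\varepsilon$ almost everywhere on $\{|x|<r\}$. Put*

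$$
\gamma=3\big(\varepsilon+\omega(r)^2\big)^{1/3},\qquad\tau=(P+Q)\{|y|>r\}.
$$

*Then, with an absolute constant $C$,*

$$
\gamma+\tau+\iint\frac{(g_1(x,z)-4\gamma)_+\,a_{z,r}(x)^2}{|z\wedge x|}\,\mathrm dx\,\mathrm dP(z)\leqslant C\big(\varepsilon^{1/3}+\omega(r/3)^{1/2}\big)\log r. \tag{9}
$$

*Proof.* The bound on $\gamma$ is immediate, since $\omega$ is non-increasing and at most $2$. By continuity, $D_Q(0)\geqslant1/4-\varepsilon\geqslant1/8$. Since $D_P(x)\leqslant3\,\mathbb P(|X|\geqslant|x|)$, Lemma A.5 gives $\tau\leqslant C(\varepsilon+\omega(r/3))^{1/2}$.

Consider a closed half-plane whose boundary has distance at most $1/(2r)$ from $0$. It is contained in an open half-plane whose boundary passes through a point $x$ with $|x|<1/r$, and $x$ can be chosen outside any given null set. By (8) and Lemma A.4, its mass under $P$ and under $Q$ is at most

$$
\frac12+\Big(\frac{\varepsilon+3\omega(r)^2}{2}\Big)^{1/3}\leqslant\frac{1+\gamma}2 .
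$$

Consequently $|g_t(x,z)|\leqslant\gamma$ for $|x|\leqslant1/(2r)$. Moreover, $g_t\geqslant-\gamma$ everywhere, because the side of a line that contains $0$ also contains a half-plane with $0$ on its boundary. The function $h_t=(g_t-\gamma)_+$ therefore satisfies

$$
0\leqslant h_t\leqslant1,\qquad|g_t-h_t|\leqslant\gamma,\qquad h_t(x,z)=0\ \text{ for }|x|\leqslant1/(2r).
$$

As $|a_z|\leqslant1$ and $|a_z-a_{z,r}|\leqslant\tau$, Lemma A.1 shows that all regular $x$ with $|x|<r$ satisfy

$$
\Big|6\int_0^1\!\!\int h_t(x,z)\,a_{z,r}(x)\,\mathrm dP_t(z)\,\mathrm dt\Big|\leqslant(\varepsilon+6\gamma+6\tau)\,\mathbb 1_{\{|x|>1/(2r)\}}.
$$

The measure $T_{|\nu_r|}$ is concentrated on these points and gives mass at most $2\log(2r^2)$ to $\{|x|>1/(2r)\}$. Integrate the expression inside the absolute value against $T_{\nu_r}$. Since $h_t(\cdot,z)$ is constant on rays from $z$, Fubini's theorem and Lemma A.2 give

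$$
3\int_0^1\!\!\iint\frac{h_t(x,z)\,a_{z,r}(x)^2}{|z\wedge x|}\,\mathrm dx\,\mathrm dP_t(z)\,\mathrm dt\leqslant2(\varepsilon+6\gamma+6\tau)\log(2r^2).
$$

For $t\geqslant1/2$ we have $P_t\geqslant P/2$ and $g_t=tg_1+(1-t)g_0\geqslant g_1/2-\gamma$, so $h_t\geqslant(g_1-4\gamma)_+/2$. Restricting the integral to these $t$ proves (9). □

### A.4. Proofs of Theorems 2.1 and 2.4

*Proof of Theorem 2.1.* By (8), $D_Q(x)\to1/4$ as $x\to0$ outside a null set. Every closed half-plane with $0$ on its boundary is contained in open half-planes whose boundaries pass through such points $x$, arbitrarily close to $0$. By Lemma A.4 its $Q$-mass is at most $1/2$. Applying this to both sides of a line through $0$ shows that $Q$ is admissible.

Now apply Proposition A.6 with $\varepsilon=0$ and let $r\to\infty$. By $\mathrm{Asm}_2$, the right-hand side of (9) tends to $0$. Furthermore, $\gamma\to0$ and $a_{z,r}\to a_z$ pointwise. Fatou's lemma yields the hypothesis of Lemma A.3, and so $Q=P$. □

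*Proof of Theorem 2.4.* The scores are well defined by (8) and $\mathrm{Asm}_2$. Let $\bar\omega$ be the sum of the functions $\omega$ belonging to $P$ and $Q$. By (1), $0\leqslant g_t(x,z)\leqslant\min(1,2\bar\omega(1/|x|))$. Hence, uniformly in $t$ and $z$,

$$
\int g_t(x,z)\,\mathrm dT_{P+Q}(x)\leqslant4\int_0^1\bar\omega(1/s)\,\frac{\mathrm ds}s+\int\log_+|y|\,\mathrm d(P+Q)(y)<\infty,
$$

again by $\mathrm{Asm}_2$. The left-hand side of (3) equals $\int(D_P-D_Q)\,\mathrm dT_{P-Q}$. Lemma A.1, Fubini's theorem and Lemma A.2 with $h=g_t(\cdot,z)$ show that it is finite and equal to the right-hand side. Since $g_t\geqslant tg_1$ and $P_t\geqslant tP$, strict positivity for $P\ne Q$ follows from Lemma A.3. □

### A.5. Proof of Theorem 2.2

Constants may now depend on $P$. Let $\varepsilon_0=\sup|D_P-D_Q|$. By Theorem 2.1 and $d_{BL}\leqslant2$, we may assume that $\varepsilon_0$ is positive and small. Put $\varepsilon=4\varepsilon_0$ and $r=1/\varepsilon$.

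*Reduction to admissible $Q$.* Since $P$ has a density, $D_P$ is continuous. Let $D_Q^\circ(x)$ be the probability that $x$ is an interior point of the random triangle drawn from $Q$. A convex set with $x$ on its boundary covers at most half of any disc centred at $x$. Averaging $D_Q$ over shrinking discs therefore gives

$$
D_P(x)-\varepsilon_0\leqslant\tfrac12\big(D_Q^\circ(x)+D_Q(x)\big),\qquad\text{and so}\qquad D_Q^\circ\geqslant D_P-3\varepsilon_0 .
$$

Let $Q_s$ be the convolution of $Q$ with the uniform distribution on $\{|y|\leqslant s\}$. If $s_k\to0$ and $x_k\to x$, all limit points of $D_{Q_{s_k}}(x_k)$ lie in $[D_Q^\circ(x),D_Q(x)]$. By compactness, $|D_{Q_s}-D_P|\leqslant\varepsilon$ on $\{|x|\leqslant r\}$ for all small $s$. As $d_{BL}(Q,Q_s)\leqslant s$, we may replace $Q$ by $Q_s$ and apply Proposition A.6.

*An $L^2$-bound.* With $\eta=\min(1,q)/4$, the right-hand side of (9) is at most $C\varepsilon^\eta$. Fix a compact set $K\not\ni0$ with $P(K)\geqslant1/2$. There is $z\in K$ for which the inner integral in (9) is at most $C\varepsilon^\eta$. Let

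$$
L=\varepsilon^{-\eta/(44+4/q)},\qquad U_L=\{x:\ |x|\leqslant L,\ \operatorname{dist}(x,\mathbb Rz)\geqslant1/L\}.
$$

For $x\in U_{2L}$, the line $\ell(x,z)$ has distance $|z\wedge x|/|x-z|\geqslant cL^{-2}$ from $0$. By (1) and $\mathrm{Asm}_3$, we get $g_1(x,z)\geqslant cL^{-2/q}\geqslant c\,\varepsilon^{\eta/2}$. For small $\varepsilon$ this exceeds $8\gamma$, because $\gamma\leqslant C\varepsilon^\eta$. Since $|z\wedge x|\leqslant CL$, it follows that

$$
\int_{U_{2L}}a_{z,r}(x)^2\,\mathrm dx\leqslant CL^{1+2/q}\varepsilon^\eta. \tag{10}
$$

*Test functions.* Choose a smooth $\chi$ with $\mathbb 1_{U_L}\leqslant\chi\leqslant\mathbb 1_{U_{2L}}$ whose derivatives of order $j\leqslant2$ are $O(L^j)$. Let $f$ be $1$-Lipschitz with $|f|\leqslant1$, and let $\tilde f$ be $\chi$ times a mollification of $f$ at scale $1/L$. Then $\tilde f$ obeys the same derivative bounds, and

$$
|f-\tilde f|\leqslant L^{-1}+(1-\chi). \tag{11}
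$$

On either side $H$ of $\mathbb Rz$, (7) and Fubini's theorem give

$$
\int_H\tilde f\,\mathrm d\nu_r=\iint(\partial_u\partial_v\tilde f)\,a_{z,r}\,\mathrm du\,\mathrm dv .
$$

By (5), $\partial_u=\beta\,\langle z-x,\nabla\rangle$ and $\partial_v=-\beta\,\langle x,\nabla\rangle$. So on $U_{2L}$ we have $|\partial_u\partial_v\tilde f|\leqslant CL^6$ and, by (6), $\mathrm du\,\mathrm dv\leqslant CL^3\,\mathrm dx$. The Cauchy–Schwarz inequality and (10) now yield

$$
\Big|\int\tilde f\,\mathrm d(P-Q)\Big|\leqslant\tau+CL^{11+1/q}\varepsilon^{\eta/2}\leqslant C\varepsilon^{\eta/4}.
$$

We have $\int(1-\chi)\,\mathrm dP\leqslant\omega(L)$, and taking $f=1$ shows that $\int(1-\chi)\,\mathrm dQ\leqslant\omega(L)+C\varepsilon^{\eta/4}$. Together with (11), this gives

$$
d_{BL}(P,Q)\leqslant C\big(L^{-1}+L^{-q}+\varepsilon^{\eta/4}\big)\leqslant C\varepsilon^\kappa,\qquad\kappa=\frac{\eta\min(1,q)}{44+4/q}.\qquad\square
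$$

### A.6. Proof of Corollary 2.5

For a continuous function $k$ on $\mathbb R^2$ with compact support, put

$$
F(t,p)=\int k(y)\big(D_S(p+y,P(t))-D_S(p+y,Q(t))\big)\,\mathrm dy .
$$

This function is bounded and measurable. It is continuous in $p$ and tends to $0$ as $|p|\to\infty$. Applying the hypothesis to the curves $x(\cdot)+y$ gives $\int_0^1F(t,x(t))\,\mathrm dt=0$ for every continuous $x$. By dominated convergence, this extends to step functions.

Take $x=0$ on $[0,s]$ and $x=p$ on $(s,1]$, and let $|p|\to\infty$. Then $\int_0^sF(t,0)\,\mathrm dt=0$ for all $s$, so $F(t,0)=0$ for almost every $t$. Letting $k$ run through a countable set that is dense in $L^1(\mathbb R^2)$ shows that, for almost every $t$, the depths of $P(t)$ and $Q(t)$ agree almost everywhere. Theorem 2.1 gives $P(t)=Q(t)$ for almost every $t$. Both sides are weakly continuous in $t$, so equality holds for all $t$. □

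## Appendix B: Proofs of Section 3

*Proof of Theorem 3.1.* Put $a=R(\cdot,P)$ and $b_w=R(\cdot,wP)$ for $w\in\mathcal W$. Then $a$ is uniform on $[0,1]$ under $P$, and $b_w$ is uniform under $wP$. The weak topology on $\mathcal W$ is metrisable, since $L^2(P)$ is separable. Let $w_k\to w$ weakly, and write $I_w(x,y)=\mathbb 1_{\{D(x,wP)\leqslant D(y,wP)\}}$. Then

$$
|b_{w_k}(y)-b_w(y)|\leqslant\frac32\int|I_{w_k}-I_w|(x,y)\,\mathrm dP(x)+\Big|\int I_w(x,y)\,(w_k-w)(x)\,\mathrm dP(x)\Big|.
$$

Both terms tend to $0$ in $L^1(P)$, the first by $\mathrm{Asm}_4$ and the second by dominated convergence. Thus $w\mapsto b_w$ is continuous from the weak topology to $L^1(P)$.

*A family of densities.* Choose linearly independent smooth functions $\psi_1,\psi_2$ supported in $(1/4,3/4)$ with $\int\psi_1=1$. For small $p=(\lambda_0,\lambda_1,\varepsilon)$,

$$
\Psi_p(t)=t+\lambda_0\big(t-\tfrac12\big)+\psi(t),\qquad\psi=\lambda_1\psi_1+\varepsilon\psi_2,
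$$

is an increasing diffeomorphism of $\mathbb R$. Let $\Phi_p$ be its inverse. We have $\int_0^1\Psi_p=\frac12+\int\psi$. The points $\Phi_p(0)$ and $\Phi_p(1)$ equal $\frac12\mp\frac1{2(1+\lambda_0)}$, so substitution gives $\int_0^1\Phi_p=\frac12-\int\psi$. Therefore

$$
\int_0^1\Psi_p+\int_0^1\Phi_p=1. \tag{12}
$$

The function $W_p(s,t)=\int_0^1\Psi_p'\big(s+\xi(\Phi_p(t)-s)\big)\,\mathrm d\xi$ is smooth in $(p,s,t)$. It satisfies $W_0\equiv1$ and

$$
W_p(s,t)\,\big(\Phi_p(t)-s\big)=t-\Psi_p(s). \tag{13}
$$

For measurable $b:\Omega\to[0,1]$, consider the equations

$$
\int W_p(a,b)\,\mathrm dP=1,\qquad\int a\,W_p(a,b)\,\mathrm dP=\frac12 . \tag{14}
$$

They hold at $p=0$ for every $b$. Their left-hand sides, and the derivatives of these in $p$, are jointly continuous in $p$ and $b\in L^1(P)$. At $p=0$ and $b=a$, we have $\partial_{\lambda_0}W_p=1$ and $\partial_{\lambda_1}W_p=\psi_1'(a)$. So the Jacobian with respect to $(\lambda_0,\lambda_1)$ is the invertible matrix

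$$
\begin{pmatrix}1&0\\1/2&-1\end{pmatrix}.
$$

By the implicit function theorem, (14) has a continuous solution $p=p(\varepsilon,b)$ with $|p|\leqslant C|\varepsilon|$, for small $\varepsilon$ and all $b$ in an $L^1$-neighbourhood of $a$.

*A fixed point.* Decrease $\eta\leqslant1/2$ until $b_w$ lies in this neighbourhood for all $w$ in $\mathcal W_\eta=\{w\in\mathcal W:|w-1|\leqslant\eta\}$. Then fix $\varepsilon\ne0$ so small that $|W_{p(\varepsilon,b)}-1|\leqslant\eta$. The map

$$
w\mapsto W_{p(\varepsilon,b_w)}(a,b_w)
$$

sends the convex, weakly compact set $\mathcal W_\eta$ into itself and is weakly continuous. By the Schauder–Tychonoff theorem [7] it has a fixed point $w$. Put $Q=wP$.

By (14), $\mathcal{LS}(P,Q)=1/2$. By (13), $w\,(\Phi_p(b_w)-a)=b_w-\Psi_p(a)$. Integrating this against $P$ gives

$$
\int_0^1\Phi_p-\mathcal{LS}(P,Q)=\mathcal{LS}(Q,P)-\int_0^1\Psi_p .
$$

Hence $\mathcal{LS}(Q,P)=1/2$ by (12).

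*The fixed point is not trivial.* Suppose that $Q=P$. Then $w=1$ and $b_w=a$, so (13) gives $\Phi_p(t)+\Psi_p(t)=2t$ on $[0,1]$. At $t=1$ this reads $(1+\lambda_0)+(1+\lambda_0)^{-1}=2$, so $\lambda_0=0$. Thus $\Psi_p$ maps $[0,1]$ onto itself, and each of its orbits is a bounded arithmetic progression, hence constant. It follows that $\psi=0$, which contradicts $\varepsilon\neq0$. □

*Proof of Corollary 3.2.* We follow Dümbgen [3]. For fixed $x,z,w$, the set $\{y:x\in\Delta(y,z,w)\}$ is a wedge, a ray or the whole plane. These sets form a Vapnik–Chervonenkis class $\mathcal C$. Replacing $P$ by $\widehat P_m$ in one argument at a time gives

$$
\sup_x|D_S(x,\widehat P_m)-D_S(x,P)|\leqslant3\sup_{B\in\mathcal C}|\widehat P_m(B)-P(B)|.
$$

The right-hand side has expectation at most $C/\sqrt m$, uniformly in $P$, by the uniform entropy bound for such classes [8], [18, Theorems 2.6.7 and 2.14.1]. The same holds for the second sample, so for an absolute constant $C_0$,

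$$
\mathbb E\,\Big|K_{m,n}-\sup_x|D_P(x)-D_Q(x)|\Big|\leqslant\frac{C_0}{\sqrt N}.
$$

The supremum is zero in case (a). It is a positive constant in case (b), by Theorem 2.1. It is at least $C_P^{-1/\kappa}N^{-1/3}$ in case (c), by Theorem 2.2. All three assertions now follow from Markov's inequality. □
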